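\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Image}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Helson's inequality below the exponent two]{Helson's Inequality below the Exponent Two and Nehari's Theorem for Schatten Classes on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be an open convex set containing no affine line, and let $\omega_\Omega(\zeta)=|\Omega\cap(2\zeta-\Omega)|$. We show that
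$$\int_\Omega\frac{|\hat f(\zeta)|^p}{\omega_\Omega(\zeta)}\,d\zeta\leq C(n,p)\|f\|_{L^1}^p,\quad \supp\hat f\subset\overline\Omega,$$
for $p>2-\frac1{2n-1}$, and in the plane for the optimal range $p>1$. The known range was $p\geq2$. It follows that Hankel operators in the Schatten class $S^r$ have bounded symbols for some $r>2$ in every dimension, and for all $r<4$ in the plane. For the disc we also settle the endpoint: Nehari's theorem holds for $S^r$ exactly when $r\leq4$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega\subset\R^n$, $n\geq2$, is a nonempty open convex set containing no affine line, and $|\cdot|$ denotes Lebesgue measure. Its Paley-Wiener spaces are
$$\PW^p(\Omega)=\{f\in L^p(\R^n):\supp\hat f\subset\overline\Omega\},\qquad \PW(\Omega)=\PW^2(\Omega).$$
With $\omega_\Omega(\zeta)=|\Omega\cap(2\zeta-\Omega)|$, we study the inequality
\begin{equation}\label{Hp}
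\int_\Omega\frac{|\hat f(\zeta)|^p}{\omega_\Omega(\zeta)}\,d\zeta\leq C\|f\|_{L^1}^p,\quad f\in\PW^1(\Omega).
\end{equation}
As $|\hat f|\leq\|f\|_{L^1}$, it becomes stronger when $p$ decreases. The case $p=2$ is Helson's inequality, proved in \cite{Helson} for $\Omega=\R^n_+$, and the case $p=1$ is Hardy's inequality.

Bampouras and Perfekt \cite{BP} obtained \eqref{Hp} for polyhedra and all $p\geq1$, with a constant depending on the polyhedron. For the ball they showed that it holds for $p\geq2$ and fails for $p=1$. Bampouras \cite{B} then proved the case $p=2$ for every $\Omega$, with a constant depending only on $n$. By a remark in \cite{B}, the recently announced proof of the symmetric Mahler conjecture \cite{Mahler} lowers that constant to $\pi^n$. The argument of \cite{B} writes $|\hat f|^2$ as the Fourier transform of an autocorrelation, and is therefore tied to $p=2$. Our main result lowers the exponent.

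\begin{theo}\label{main}
Let $p_2=1$, and let $p_n=2-\frac1{2n-1}$ for $n\geq3$. If $p>p_n$, then \eqref{Hp} holds for every $\Omega\subset\R^n$, with a constant depending only on $n$ and $p$.
\end{theo}

The planar range is optimal, by the failure of $p=1$ for the disc \cite[Theorem 1.4]{BP}. To our knowledge, no exponent $p<2$ was previously available even for the disc.

Our second result concerns the Hankel operators on $\PW(\Omega)$,
$$\widehat{\Ha_\phi f}(\zeta)=\int_\Omega\widehat\phi(\zeta+\zeta')\hat f(\zeta')\,d\zeta',\quad\zeta\in\Omega,$$
where $\widehat\phi$ is a distribution on $2\Omega$. One says that Nehari's theorem holds for $S^r$ if every $\Ha_\phi\in S^r$ equals $\Ha_\psi$ for some $\psi\in L^\infty$. Brevig and Perfekt \cite{BrP} asked about $r=2$ for the disc. This was answered for the ball in \cite{BP} and for every $\Omega$ in \cite{B}. For product Hardy spaces all finite $r$ are allowed \cite{BP2,LW}. On the other hand, the theorem fails for every $r>4$ once a piece of $\partial\Omega$ is $C^2$ with positive Gaussian curvature \cite{B2}; see \cite{B3} for a discussion of this threshold. We call a planar $\Omega$ an \emph{oval} if it is bounded and its boundary is $C^2$ with everywhere positive curvature.

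\begin{theo}\label{nehari}
Nehari's theorem holds for $S^r(\PW(\Omega))$ if $1\leq r<2+\frac1{2n-2}$, and also if $n=2$ and $1\leq r<4$. For an oval it holds for $r=4$ as well.
\end{theo}

Together with \cite{B2}, this shows that for the disc, or any oval, Nehari's theorem holds for $S^r$ if and only if $r\leq4$. It also strengthens the weak factorization of \cite{B}; see Corollary \ref{factor}.

Behind these results is an embedding of Hardy-Littlewood type. For bounded $\Omega$ and $y\in\R^n$, put $h_\Omega(y)=\sup_{\zeta\in\Omega}\zeta\cdot y$ and
$$\delta_y(\zeta)=h_\Omega(y)-\zeta\cdot y,\qquad C_y=\{\zeta\in\Omega:\delta_y(\zeta)\leq1\},\qquad \widehat{f_y}=e^{-2\pi\delta_y}\hat f.$$

\begin{theo}\label{bergman}
Let $\Omega$ be bounded. If $2-\frac1{2n-1}<q<2$, or if $n=2$ and $\frac43<q<2$, then
$$\int_{\R^n}\|f_y\|_{L^q}^q\,|C_y|^{2-q}\,dy\leq C(n,q)\|f\|_{L^1}^q,\quad f\in\PW^1(\Omega).$$
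For an oval this also holds for $q=\frac43$, with a constant depending on $\Omega$.
\end{theo}

For $n\geq3$ we do not claim that our exponents are optimal. However, Theorem \ref{bergman} is false for $q\leq2-\frac2n$, so the gain there has the correct order in $n$. We leave open whether $r=4$ is allowed for all planar sets, and we make no attempt to optimize constants.

The proof uses several older ideas. Yudin \cite{Yudin} showed that if $f\in L^1(\mathbb T^2)$ has spectrum in a strictly convex set, then its Fourier coefficients on the boundary are square summable; see also Fournier \cite{F2}. Proposition \ref{paley} is a spatially localized version of this for caps. The nonlinear recursion in its proof comes from dual proofs of Paley's inequality \cite{F1,PS}, and the damping by analytic exponentials is that of McGehee, Pigno and Smith \cite{MPS}. We pass to higher dimensions by a form of Wolff's hairbrush argument \cite{Wolff}, counting pairs of lines in the spirit of Katz and Tao \cite{KT}. In the plane we use C\'ordoba's bound for the overlap of tubes \cite{Cordoba}, and at the endpoint we separate level sets in the spirit of Christ \cite{Christ}.

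Unless stated otherwise, implied constants depend only on the dimension and the exponents.

\section{Reduction to Averages over Lines}\label{sec2}
Write $n=d+1$, denote points by $(x,t)\in\R^d\times\R$ and frequencies by $\zeta=(\xi,\tau)$. Let $e(u)=e^{2\pi iu}$, $P_s(t)=\frac{s}{\pi(s^2+t^2)}$ and $P=P_1$.

Let $h:\R^d\to\R$ be convex and not affine on any line. We call a Schwartz function $f$ \emph{$h$-analytic} on a set of slopes $\Sigma\subset\R^d$ if $\tau\geq\sigma\cdot\xi-h(\sigma)$ on $\supp\hat f$ for all $\sigma\in\Sigma$. Equivalently, for all $c\in\R^d$ and $\sigma\in\Sigma$, the function $t\mapsto f(c-\sigma t,t)e(h(\sigma)t)$ belongs to $H^\infty(\mathbb C_+)$. Its value at $t=i$ is
\begin{align*}
U(c,\sigma)&=\int_\R f(c-\sigma t,t)e(h(\sigma)t)P(t)\,dt\\
&=\iint\hat f(\xi,\tau)e(c\cdot\xi)e^{-2\pi(\tau-\sigma\cdot\xi+h(\sigma))}\,d\xi\, d\tau.
\end{align*}
Set $W=|U|$ and $[f]=\iint|f(x,t)|P(t)\,dx\,dt$. Then $\|W(\cdot,\sigma)\|_1\leq[f]$, and by subharmonicity
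\begin{equation}\label{jensen}
\log W(c,\sigma)\leq\int_\R\log|f(c-\sigma t,t)|\,P(t)\,dt.
\end{equation}
We also need the compact convex sets
$$I_\sigma=\{\xi\in\R^d:h(\sigma')\geq h(\sigma)+\xi\cdot(\sigma'-\sigma)-1\text{ for all }\sigma'\in\R^d\}.$$
Sections \ref{sec3}--\ref{sec5} are devoted to the following estimate.

\begin{prop}\label{key}
Let $f$ be $h$-analytic on $\R^d$. Then
\begin{equation}\label{keyeq}
\int_\Sigma\|W(\cdot,\sigma)\|_q^p\,|I_\sigma|^{1-p/q'}\,d\sigma\lesssim[f]^p
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $d\geq2$, $\Sigma=\R^d$ and $2-\frac1{2d+1}<p=q<2$.
\item[(b)] $d=1$, $\Sigma=\R$, $1<p\leq q\leq2$ and $\frac1p+\frac1q<\frac32$.
\item[(c)] $d=1$, $\Sigma=[-1,1]$, $p=q=\frac43$, and $s/A\leq h''\leq As$ on $[-2,2]$ for some $s>0$ and $A\geq1$. Here the constant depends only on $A$.
\end{enumerate}
\end{prop}

We borrow two facts. First, $\mathcal F^{-1}C_c^\infty(\Omega)$ is dense in $\PW^1(\Omega)$ \cite[Lemma 2.6]{BP}. Second, for bounded $\Omega$ and $\zeta\in\Omega$, the polar set $(\Omega-\zeta)^*=\{y:\zeta\in C_y\}$ satisfies
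\begin{equation}\label{polar}
|(\Omega-\zeta)^*|\gtrsim1/\omega_\Omega(\zeta);
\end{equation}
see \cite[proof of Theorem 2.1]{B}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{bergman}, assuming Proposition \ref{key}]
By density and Fatou's lemma we may take $\hat f\in C_c^\infty(\Omega)$. As in \cite{B}, we may take $\Omega$ bounded, since intersecting it with a large ball only decreases $\omega_\Omega$.

We first improve the right side of \eqref{keyeq}, for any $h$-analytic $f$. Let $M(t)=\|f(\cdot,t)\|_1$. Let $u$ be real, smooth and constant outside a compact set, with $e^u\geq M$. The outer function $O$ of modulus $e^{-u}$ has bounded derivatives of all orders. Hence $f(x,t)O(t)$ is $h$-analytic, $[fO]\leq1$, and passing from $f$ to $fO$ multiplies $W$ by $\exp(-\int uP)$. Since $\exp\int uP\leq(\int e^{u/2}P)^2$, letting $e^u\to M$ uniformly shows that $[f]$ can be replaced in \eqref{keyeq} by $(\int\sqrt M\,P)^2$.

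Now let $h(\sigma)=h_\Omega(\sigma,-1)$ and write $y=s(\sigma,-1)$ with $s>0$, so that $dy=s^d\,d\sigma\,ds$. The function $f(sx,t_0+st)$ is $sh$-analytic on $\R^d$, and for it $U(c,\sigma)=f_y(sc,t_0)$. Write the set $I_\sigma$ belonging to $sh$ as $sQ_y$. If $(\xi,\tau)\in C_y$, then
$$h(\sigma')\geq\sigma'\cdot\xi-\tau\geq h(\sigma)+\xi\cdot(\sigma'-\sigma)-1/s$$
for all $\sigma'$. Thus $C_y$ lies over $Q_y$, and its vertical sections have length at most $1/s$. The improved form of \eqref{keyeq} reads
$$\int_\Sigma\|f_y(\cdot,t_0)\|_q^p\,|Q_y|^{1-p/q'}s^d\,d\sigma\lesssim(P_s*\sqrt M)(t_0)^{2p}.$$
For $p>1$ and $g\geq0$ we have the classical inequality
$$\int_\R\int_0^\infty(P_s*g)(t)^{2p}s^{p-2}\,ds\,dt\lesssim\|g\|_2^{2p}.$$
Indeed, $P_s*g\lesssim\min(g^\star,s^{-1/2}\|g\|_2)$, where $g^\star$ is the maximal function, so the inner integral is $\lesssim(g^\star)^2\|g\|_2^{2p-2}$. Therefore
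\begin{equation}\label{global}
\int_{\{y:\,s>0,\ \sigma\in\Sigma\}}\Big(s^{p-2}|Q_y|^{1-p/q'}\int_\R\|f_y(\cdot,t)\|_q^p\,dt\Big)dy\lesssim\|f\|_1^p.
\end{equation}
Up to a null set, at most four rotations of this region cover $\R^n$. If $p=q$, the weight in \eqref{global} is $(|Q_y|/s)^{2-q}\geq|C_y|^{2-q}$. For an oval, $h''$ is continuous and positive, so (c) applies to $sh$ with $A$ independent of $s$. This proves Theorem \ref{bergman}.

For Theorem \ref{main} we may assume $p<2$. Take $q=p$ if $n\geq3$ and $q=2$ if $n=2$. Applying the H\"older and Hausdorff-Young inequalities, first in $\tau$ and then in $\xi$, we get
\begin{align*}
\int_{C_y}|\hat f|^p\lesssim\int_{C_y}|\widehat{f_y}|^p&\leq s^{p-2}\int_\R\int_{Q_y}|\mathcal F_xf_y(\xi,t)|^p\,d\xi\,dt\\
&\leq s^{p-2}|Q_y|^{1-p/q'}\int_\R\|f_y(\cdot,t)\|_q^p\,dt.
\end{align*}
Integration in $y$ gives $\int_\Omega|\hat f(\zeta)|^p|(\Omega-\zeta)^*|\,d\zeta\lesssim\|f\|_1^p$, and \eqref{polar} finishes the proof.
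\end{proof}

To see that Theorem \ref{bergman} requires $q>2-\frac2n$, fix $f\neq0$ with compact spectrum in the cone $\{\tau>|\xi|\}$, and exhaust the cone by its intersections with balls about the origin. For $|\sigma|<1$ the function $f_y$ does not change, while $|C_y|$ increases to a multiple of $s^{-n}(1-|\sigma|^2)^{-n/2}$. Integrability near $|\sigma|=1$ forces $n(2-q)<2$.

\section{A Paley type Inequality}\label{sec3}
In this section $d=1$. Let $\mu$ be the measure $h''$, and let $h'(\sigma)$ be a fixed choice of subgradient. Define $\rho=\rho(\sigma)\in(0,\infty)$ by
\begin{equation}\label{tent}
h(\sigma+\rho)+h(\sigma-\rho)-2h(\sigma)=\int(\rho-|u-\sigma|)_+\,d\mu(u)=1,
\end{equation}
and put $T_\sigma=(\sigma-\rho,\sigma+\rho)$. Then $\mu(T_\sigma)\geq1/\rho$, and comparing the integrands in \eqref{tent} for two slopes shows that $\rho$ is $1$-Lipschitz. Taking $\sigma'=\sigma\pm\rho$ in the definition of $I_\sigma$ gives
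\begin{equation}\label{width}
|I_\sigma|\leq3/\rho(\sigma).
\end{equation}
The \emph{cells} of \emph{generation} $j\in\mathbb Z$ are the nonempty sets
$$\{\sigma\in[2^ji,2^j(i+1)):2^j\leq\rho(\sigma)<2^{j+1}\},\quad i\in\mathbb Z.$$
Together the cells partition $\R$, and $\int d\sigma/\rho\leq1$ over each of them. Slopes from distinct cells with the same $j$ and the same $i$ modulo $5$ have disjoint intervals $T_\sigma$.

The quantity
$$B(\sigma',\sigma)=h(\sigma')-h(\sigma)-h'(\sigma)(\sigma'-\sigma)$$
lies between the integrals of $|u-\sigma'|\,d\mu(u)$ over the open and the closed interval with endpoints $\sigma,\sigma'$. It is at most $1$ if $\sigma'\in\overline{T_\sigma}$. If $f$ is $h$-analytic on $\overline{T_\sigma}$, the Fourier formula for $U$ shows that $H_\sigma(z)=U(z,\sigma)e(-h'(\sigma)z)$ is bounded and continuous for $|\Image z|\leq\rho$, holomorphic inside, and
\begin{equation}\label{strip}
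|H_\sigma(c-iv)|=e^{2\pi B(\sigma+v,\sigma)}W(c,\sigma+v)\leq e^{2\pi}W(c,\sigma+v),\quad|v|\leq\rho.
\end{equation}
By the mean value property,
\begin{equation}\label{mean}
W(c,\sigma)\lesssim\rho^{-2}\int_{|v|\leq\rho/2}\int_{|c'-c|\leq\rho/2}W(c',\sigma+v)\,dc'\,dv.
\end{equation}

Fix $D\geq1$. We say that $\sigma$ \emph{sees} $\sigma'\neq\sigma$ if
$$B(\sigma',\sigma)<1+D|\sigma'-\sigma|/\rho(\sigma).$$
A set of slopes is \emph{$D$-separated} if no member sees another. Finally, put
$$W^*(\cdot,\sigma)=P_\rho*\big(W(\cdot,\sigma+\rho)+W(\cdot,\sigma-\rho)\big),\qquad V=(W-C_0e^{-D}W^*)_+,$$
where $C_0$ is an absolute constant fixed in the next proof. Note that
\begin{equation}\label{WV}
\|W(\cdot,\sigma)-V(\cdot,\sigma)\|_1\leq2C_0e^{-D}[f].
\end{equation}

\begin{prop}\label{paley}
Let $\sigma_1<\dots<\sigma_N$ be $D$-separated, and let $f$ be $h$-analytic on each $\overline{T_{\sigma_k}}$. Let $a_k:\R\to[0,1]$ be measurable and vanish outside sets of finite measure. Suppose that
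\begin{equation}\label{pot}
\sum_{l>k}(P_{|\sigma_l-\sigma_k|}*a_l)(c)\leq1\quad\text{whenever }a_k(c)>0,
\end{equation}
or that the same condition holds with $l<k$ in place of $l>k$. Then, with an absolute constant,
$$\sum_k\int_\R\sqrt{a_k(c)}\,V(c,\sigma_k)\,dc\lesssim[f].$$
\end{prop}
\begin{proof}
By the reflection $x\mapsto-x$ it is enough to treat \eqref{pot}. We may assume that $a_k=0$ wherever $V(\cdot,\sigma_k)=0$. Write $\rho_k=\rho(\sigma_k)$. Separation implies that $|\sigma_l-\sigma_k|>\max(\rho_k,\rho_l)$ for $l\neq k$.

\emph{Step 1: geometry.} Let $\ell_k(\xi)=\sigma_k\xi-h(\sigma_k)$ and $\gamma=\max_k\ell_k$, so that $\tau\geq\gamma(\xi)$ on $\supp\hat f$. Let $J_k=\{\xi:|\xi-h'(\sigma_k)|\leq D/\rho_k\}$. Separation says that $\ell_k-\ell_j\geq1$ on $J_k$ for $j\neq k$. Hence $\gamma=\ell_k$ on $J_k$, and the $J_k$ are disjoint and ordered from left to right. Since each $\ell_i-\ell_{i-1}$ is increasing, $\ell_k-\ell_j\geq k-j$ on $J_k$ for $j<k$.

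Let $\Gamma_k$ be the graph of $\gamma$ over $J_k$, let $b_j=\max J_j$, and put
$$S_j=\{(\xi,\tau):\xi\leq b_j,\ \tau\leq\gamma(\xi)\}.$$
To the left of $b_j$ the slopes of $\gamma$ are at most $\sigma_j$, so
\begin{equation}\label{ray}
S_j+\{(\xi,\sigma_l\xi):\xi\leq0\}\subset S_j,\quad l\geq j.
\end{equation}
Moreover,
\begin{equation}\label{deep}
S_j+S_j-\Gamma_k\subset S_j-(0,k-j),\quad j<k.
\end{equation}
Indeed, let $\xi,\xi'\leq b_j$ and $\eta\in J_k$. Then $\xi+\xi'-\eta\leq b_j$. By convexity, $\gamma(\xi+\xi'-\eta)+\gamma(\eta)-\gamma(\xi)-\gamma(\xi')$ is nonincreasing in both $\xi$ and $\xi'$. It is therefore at least
$$\ell_j(2b_j-\eta)+\ell_k(\eta)-2\ell_j(b_j)=\ell_k(\eta)-\ell_j(\eta)\geq k-j.$$

\emph{Step 2: a bounded test function.} Let $\varphi_k\in L^1(\R)$ have spectrum in $J_k$, with $|\varphi_k|\leq\frac14$. For $\Image z\geq0$ put $A_k(z)=16\int_0^\infty\widehat{|\varphi_k|^2}(\xi)e(z\xi)\,d\xi$, so that $\Real A_k(c+iv)=8(P_v*|\varphi_k|^2)(c)$. Define
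$$\phi_k(x,t)=\varphi_k(x+\sigma_kt)e(-h(\sigma_k)t),\qquad E_k(x,t)=\exp\big(-\overline{A_k(x+\sigma_kt)}\big),$$
and then $\psi_0=0$ and
$$\psi_k=E_k\psi_{k-1}+\phi_k-\overline{\phi_k}\,(E_k\psi_{k-1})^2.$$
All of these are Fourier transforms of finite measures. The spectrum of $\phi_k$ lies in $\Gamma_k$, and that of $E_l$ lies in the ray appearing in \eqref{ray}. By \eqref{ray}, \eqref{deep} and induction, $\psi_k$ has spectrum in $S_k$.

We also have $|\psi_k|\leq1$ by induction. Indeed, $|E_k|=e^{-8|\phi_k|^2}$, so $z=E_k\psi_{k-1}$ satisfies $1-|z|^2\geq8|\phi_k|^2$, and
$$|\psi_k|^2=|z|^2+2(1-|z|^2)\Real(\bar z\phi_k)+|\phi_k-\overline{\phi_k}z^2|^2\leq1-\tfrac12(1-|z|^2)+4|\phi_k|^2\leq1.$$

Put $E_{j,k}=\prod_{j<l\leq k}E_l$. Unwinding the recursion and telescoping the squares,
$$\psi_N=\sum_kE_{k,N}\phi_k-\sum_{j<k}R_{j,k},\qquad R_{j,k}=E_{k,N}\,\overline{\phi_k}\,E_{j,k}^2\big(\psi_j^2-(E_j\psi_{j-1})^2\big).$$
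Since $|\psi_j-E_j\psi_{j-1}|\leq2|\phi_j|$, we have
$$|R_{j,k}|\leq4|\phi_j||\phi_k||E_{j,N}|\leq2|\phi_j|^2|E_{j,N}|+2|\phi_k|^2|E_{k,N}|.$$
Also $4\sum_k|\phi_k|^2|E_{k,N}|\leq\sum_k(1-|E_k|)|E_{k,N}|\leq1$. Thus
\begin{equation}\label{rem}
\sum_{j<k}e^{-2\pi(k-j)}|R_{j,k}|\leq1.
\end{equation}

By \eqref{ray} and \eqref{deep}, $R_{j,k}$ has spectrum in $\{\tau\leq\gamma(\xi)-(k-j)\}$. Hence $g(t)=\int f\overline{R_{j,k}}\,dx$ has spectrum in $[k-j,\infty)$, which gives
$$\int g(t)P(t)\,dt=e^{-2\pi(k-j)}\int g(t)e(-(k-j)t)P(t)\,dt.$$
By \eqref{rem}, $\sum_{j<k}|\iint f\overline{R_{j,k}}P|\leq[f]$. In the main terms we substitute $x=c-\sigma_kt$. For fixed $c$ we then integrate an $H^\infty(\mathbb C_+)$ function of $t$ against $P$, so
$$\iint f\,\overline{E_{k,N}\phi_k}\,P\,dx\,dt=\int G_k\overline{\varphi_k}\,dc,$$
where
$$G_k=U(\cdot,\sigma_k)\Theta_k,\qquad\Theta_k(z)=\exp\Big(-\sum_{l>k}A_l\big(z+i(\sigma_l-\sigma_k)\big)\Big).$$
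As $|\psi_N|\leq1$, we conclude that
\begin{equation}\label{test}
\Big|\sum_k\int G_k\overline{\varphi_k}\,dc\Big|\leq2[f].
\end{equation}

\emph{Step 3: the choice of $\varphi_k$.} Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $\widehat{K_k}(\xi)=\chi(\rho_k(\xi-h'(\sigma_k))/D)$. There is an absolute $\kappa>0$ with $\kappa|K_k|\leq\frac14P_{\rho_k/D}$. Since $G_k$ depends only on the $\varphi_l$ with $l>k$, we may define, for $k=N,\dots,1$,
$$\varphi_k=\kappa K_k*(\sqrt{a_k}\,\sgn G_k).$$
Then $|\varphi_k|^2\leq\frac1{16}P_{\rho_k/D}*a_k\leq\frac1{16}$. We have $P_s*P_r=P_{s+r}\leq2P_s$ for $r\leq s$, so \eqref{pot} gives $|\Theta_k|\geq e^{-1}$ on $\{a_k>0\}$.

The function $\Theta_k$ is holomorphic and bounded by $1$ on $|\Image z|\leq\rho_k$. Hence $H=H_{\sigma_k}\Theta_k$ obeys the upper bound in \eqref{strip}, and $H(\cdot\mp i\rho_k)$ has Fourier transform $e^{\pm2\pi\rho_k\xi}\widehat H(\xi)$. With $\vartheta(u)=\one_{u>0}(1-\chi(u/D))e^{-2\pi u}$,
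$$(1-\chi(\rho_k\xi/D))\widehat H(\xi)=\sum_\pm\vartheta(\pm\rho_k\xi)\,e^{\pm2\pi\rho_k\xi}\widehat H(\xi).$$
Since $\|\vartheta\|_1+\|\vartheta''\|_1\lesssim e^{-D}$, we have $|\widehat\vartheta|\lesssim e^{-D}P$. It follows that
$$|G_k-K_k*G_k|\leq C_1e^{-D}W^*(\cdot,\sigma_k)$$
with $C_1$ absolute. Convolution with $K_k$ is self-adjoint, so
$$\Real\int G_k\overline{\varphi_k}\,dc\geq\kappa\int\sqrt{a_k}\,\big(e^{-1}W-C_1e^{-D}W^*\big)(c,\sigma_k)\,dc.$$
Take $C_0=eC_1$ and apply \eqref{test}.
\end{proof}

The next lemma produces separated sets.

\begin{lm}\label{colour}
Let $\Lambda\geq2$, and consider a finite set of slopes with disjoint intervals $T_\sigma$. Suppose that $|\sigma-\sigma'|\leq\Lambda\rho(\sigma)$ whenever a member $\sigma$ sees a member $\sigma'$. Then the set is a union of $O(D\log(D\Lambda))$ sets that are $D$-separated.
\end{lm}
\begin{proof}
Fix a member $\sigma'$. List the members on one side of $\sigma'$ that see it as $\sigma_1,\sigma_2,\dots$, by increasing distance, and put $x_i=|\sigma_i-\sigma'|/\rho(\sigma_i)\in[1,\Lambda]$. On $T_{\sigma_i}$ we have $|u-\sigma'|\geq x_i(\rho(\sigma_i)-|u-\sigma_i|)$. By \eqref{tent},
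$$x_1+\dots+x_{k-1}\leq B(\sigma',\sigma_k)<2Dx_k\leq2D\Lambda.$$
So the partial sums grow by a factor of at least $1+\frac1{2D}$ at each step, and $\sigma'$ is seen by at most $\Delta=O(D\log(D\Lambda))$ members. Join two members when one sees the other. Every subgraph has a vertex of degree at most $2\Delta$, so the graph can be coloured with $2\Delta+1$ colours.
\end{proof}

\begin{cor}\label{gain}
If $0<\alpha<\frac12$ and $f$ is $h$-analytic on $(0,\infty)$, then
$$\int_1^2\|W(\cdot,\sigma)\|_1\,(1+1/\rho(\sigma))^\alpha\,d\sigma\lesssim[f].$$
\end{cor}
\begin{proof}
The part where $\rho\geq\frac12$ is immediate. Let $L=2^{-j}\geq4$, and pick any slope $\sigma_k$ from each of the at most $L$ cells of generation $j$ in $[1,2)$. Split the cells according to $i$ modulo $5$, and apply Lemma \ref{colour} with $\Lambda=L$ and $D=\log L$. This gives $O(\log^2L)$ separated sets. On each, use Proposition \ref{paley} with $a_k=L^{-1}\one_{[-R,R]}$ and let $R\to\infty$. Together with \eqref{WV}, this yields
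$$\sum_k\|W(\cdot,\sigma_k)\|_1\lesssim L^{1/2}(\log L)^2[f].$$
Hence generation $j$ contributes $O(L^{\alpha-1/2}(\log L)^2[f])$, which is summable.
\end{proof}

\section{Helson's Inequality in Higher Dimensions}\label{sec4}
Let $d\geq2$ and let $f$ be $h$-analytic on $\R^d$. Put $w_\sigma(v)=\max_{\xi,\xi'\in I_\sigma}(\xi-\xi')\cdot v$. We begin by estimating $W$ over all lines that meet a given one.

\begin{lm}\label{brush}
For $0<\alpha<\frac12$ and all $c_0,\sigma_0\in\R^d$,
$$\int_\R\int_{\R^d}W(c_0+(\sigma-\sigma_0)t,\sigma)\,\big(1+w_\sigma(\sigma-\sigma_0)\big)^\alpha\,d\sigma\,P(t)\,dt\lesssim[f].$$
\end{lm}
\begin{proof}
Replacing $f$ by $f(c_0+x-\sigma_0t,t)$ and $h$ by $h(\sigma_0+\cdot)$, we may take $c_0=\sigma_0=0$. For $v\in\R^d\setminus\{0\}$ and $r,s\in\R$, put
$$f^v(r,t)=\frac{r^d}{(r-i)^{d+1}}f(rv,t),\qquad h^v(s)=h(sv).$$
If $s>0$ and $t\in\mathbb C_+$, then $r=c-st$ lies in the lower half-plane. Hence $f^v$ is $h^v$-analytic on $(0,\infty)$. Let $W^v$ and $\rho^v$ be the associated functions. For $1\leq s\leq2$,
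$$W^v(c,s)=\frac{|c-is|^d}{|c-i(s+1)|^{d+1}}W(cv,sv)\gtrsim P_s(c)W(cv,sv).$$
The proof of \eqref{width} gives $w_{sv}(v)\leq3/\rho^v(s)$. Now substitute $\sigma=sv$ and $c=st$ in the integral of the lemma, and average over $s\in[1,2]$. By Corollary \ref{gain}, the result is at most a constant times
$$\int_{\R^d}\int_1^2\|W^v(\cdot,s)\|_1(1+1/\rho^v(s))^\alpha\,ds\,dv\lesssim\int_{\R^d}[f^v]\,dv=[f]\int_\R\frac{dr}{|r-i|^{d+1}}.$$
The last integral is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(a)]
Normalize $[f]=1$ and put $\theta=2-q$. Since $0<\theta<\frac1{2d+1}$, we can write $\theta=\frac\alpha{\alpha+\beta}$ with $0<\alpha<\frac12$ and $\beta>d$. Let $\mathcal L$ be a bounded set of pairs $\ell=(c,\sigma)$, of positive measure, on which $W$ and $|I_\sigma|$ lie between positive constants. By monotone convergence it suffices to bound
$$Z=\int_{\mathcal L}W^{2-\theta}|I_\sigma|^\theta\,dc\,d\sigma.$$

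Let $\nu=Z^{-1}W^{2-\theta}|I_\sigma|^\theta\one_{\mathcal L}$. Choose $\ell=(c,\sigma)$ at random with density $\nu$ and, independently, $t$ with density $P$. Given $t$, the point $x=c-\sigma t$ has density $\nu_t(x)=\int\nu(x+\sigma t,\sigma)\,d\sigma$. Let $\ell'=(x+\sigma't,\sigma')$ be a conditionally independent copy of $\ell$ given $(x,t)$. Thus $\sigma'$ has conditional density $\nu(\ell')/\nu_t(x)$. With $L=1+w_{\sigma'}(\sigma'-\sigma)$ we have
\begin{equation}\label{three}
\E\frac{|f(x,t)|}{\nu_t(x)}\leq1,\qquad\E\frac{W(\ell')L^\alpha\nu_t(x)}{\nu(\ell')}\lesssim1,\qquad\E\frac{|I_{\sigma'}|L^{-\beta}\nu_t(x)}{\nu(\ell)}\lesssim1.
\end{equation}
The first inequality follows from $[f]=1$. The second is Lemma \ref{brush}, after conditioning on $\ell$. For the third, condition on $(\ell',t)$ and use the Blaschke-Santal\'o inequality:
$$\int_{\R^d}(1+w_{\sigma'}(v))^{-\beta}\,dv=C(d,\beta)\,|(I_{\sigma'}-I_{\sigma'})^*|\lesssim|I_{\sigma'}|^{-1}.$$

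The numbers $a=\E\log W(\ell)$, $b=\E\log|I_\sigma|$, $\lambda=\E\log L$ and
$$\eta=\E\log\nu(\ell)=(2-\theta)a+\theta b-\log Z$$
are finite. By \eqref{jensen}, Jensen's inequality and the first part of \eqref{three},
$$a\leq\E\log|f(x,t)|\leq\E\log\nu_t(x).$$
Both expectations are finite, since $f$ and $\nu_t$ are uniformly bounded. As $\ell'$ has the same law as $\ell$, Jensen's inequality applied to the other two parts of \eqref{three} now gives
$$2a+\alpha\lambda\leq\eta+C,\qquad a+b-\beta\lambda\leq\eta+C.$$
Add these with weights $1-\theta$ and $\theta$. The terms with $\lambda$ cancel, and we obtain $(2-\theta)a+\theta b\leq\eta+C$, that is, $\log Z\leq C$.
\end{proof}

\section{Helson's Inequality in the Plane}\label{sec5}
Let $d=1$, let $f$ be $h$-analytic on $\R$, and normalize $[f]=1$. To verify the one-sided condition \eqref{pot} we use the interval tree, a standard device from computational geometry.

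\begin{lm}\label{tree}
Any $N$ compact intervals can be divided into at most $1+\log_2N$ layers, and each layer into groups, so that the intervals of a group have a common point and intervals from different groups of one layer are disjoint.
\end{lm}
\begin{proof}
The intervals containing a median of the midpoints form the first layer. At most $N/2$ of the others lie on each side of that point. Apply induction to the two sides and merge corresponding layers.
\end{proof}

\begin{prop}\label{planar}
Let $\sigma_1,\dots,\sigma_N$ lie in distinct cells, let $m\geq1$, and let $F_k\subset\R$ satisfy $|F_k|\leq m\rho(\sigma_k)$. Then
$$\sum_k\int_{F_k}W(c,\sigma_k)\,dc\lesssim\log^5(2mN)\min(m,N)^{1/2}.$$
\end{prop}
\begin{proof}
Put $\Lambda=8mN$, $D=4\log\Lambda$ and $\rho_k=\rho(\sigma_k)$. Split the cells according to $i$ modulo $5$ and $j$ modulo $\lceil\log_2\Lambda\rceil+3$, and consider one of the $O(\log\Lambda)$ resulting families. In it, slopes of the same generation have disjoint intervals $T_\sigma$. For slopes of different generations the values of $\rho$ differ by a factor of at least $4\Lambda$, so the Lipschitz property gives
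\begin{equation}\label{far}
|\sigma_k-\sigma_l|\geq\Lambda\min(\rho_k,\rho_l).
\end{equation}
Call $\sigma$ \emph{flat} if it sees some $\sigma'\in\R$ with $|\sigma'-\sigma|\geq\Lambda\rho(\sigma)$.

\emph{Flat slopes.} By symmetry, consider those for which we can take $\sigma'>\sigma$. For such a slope,
$$\tfrac12(\sigma'-\sigma)\,\mu\big((\sigma,\sigma+\Lambda\rho/2)\big)\leq B(\sigma',\sigma)\leq2D(\sigma'-\sigma)/\rho.$$
Each slope of the same generation in $(\sigma,\sigma+\Lambda\rho/4]$ contributes at least $1/(2\rho)$ to this measure, so there are at most $8D$ of them. After splitting into $O(D)$ subfamilies, we may therefore assume that \eqref{far} holds for all pairs, with $\Lambda/4$ in place of $\Lambda$.

Number such a subfamily so that $\rho_k$ is nonincreasing, and set $n_k(x,t)=\sum_{l>k}\one_{F_l}(x+\sigma_lt)$. Then
$$\int n_k(c-\sigma_kt,t)P(t)\,dt\leq\sum_{l>k}\frac{|F_l|}{|\sigma_l-\sigma_k|}\leq\frac{4mN}\Lambda\leq1.$$
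By \eqref{jensen} and Jensen's inequality,
$$W(c,\sigma_k)\lesssim\int(|f|e^{-n_k})(c-\sigma_kt,t)P(t)\,dt.$$
Since $\sum_k\one_{F_k}(x+\sigma_kt)e^{-n_k(x,t)}\leq\sum_{i\geq0}e^{-i}$, the subfamily contributes $O(1)$.

\emph{The remaining slopes.} We claim that no point $u$ lies in $T_\sigma\cap T_{\sigma'}$ for two of these slopes on the same side of $u$. Suppose that, say, $u\leq\sigma'<\sigma$, and write $\rho=\rho(\sigma)$, $\rho'=\rho(\sigma')$. The generations must differ. Since $\rho>\sigma-\sigma'\geq\rho'-\rho$, the smaller radius is $\rho'$, and \eqref{far} gives $\sigma-\sigma'\geq\Lambda\rho'$. The integrand of \eqref{tent} for $\sigma'$ is at least $\rho'/2$ on $[\sigma',\sigma'+\rho'/2]$, and that for $\sigma$ is at least $\rho'/2$ on $[\sigma'+\rho'/2,\sigma]$. Hence $\mu([\sigma',\sigma])\leq4/\rho'$ and $B(\sigma,\sigma')\leq4(\sigma-\sigma')/\rho'$. So $\sigma'$ sees $\sigma$ and is flat, a contradiction.

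Thus each point lies in at most two of the intervals $T_\sigma$, and they can be divided into two families of disjoint intervals. Lemma \ref{colour} splits these into $O(\log^2\Lambda)$ separated sets. To each set apply Lemma \ref{tree}, with the intervals $[\sigma_k-N\rho_k,\sigma_k+N\rho_k]$. Fix a layer, and consider its slopes lying at or to the left of the common point of their group; the others are treated symmetrically. Number them in increasing order.

If $l>k$ is in the group of $k$, then $\sigma_l-\sigma_k\leq N\rho_k$, so the disjoint intervals $(\sigma_l-\rho_l,\sigma_l)$ lie in $[\sigma_k+\rho_k,\sigma_k+N\rho_k]$. If $l>k$ is in another group, then $\sigma_l-\sigma_k\geq N\rho_l$. Therefore
$$\sum_{l>k}\frac{\rho_l}{\sigma_l-\sigma_k}\leq1+\int_{\rho_k}^{N\rho_k}\frac{du}u=1+\log N.$$
As $P_s*\one_F\leq\min(1,|F|/s)$, condition \eqref{pot} holds for
$$a_k=\one_{F_k}/\min\big(N,m(1+\log N)\big).$$
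By Proposition \ref{paley} and \eqref{WV}, these slopes contribute $O(\min(m,N)^{1/2}\log^{1/2}\Lambda)$. There are $O(\log^4\Lambda)$ such sets in total, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
For a cell $Q$, let $\beta_m(Q)$ be the supremum of $\int_FW(c,\sigma)\,dc$ over $\sigma\in Q$ and $|F|\leq m\rho(\sigma)$. By Proposition \ref{planar}, the $N$th largest value of $\beta_m$ is $O(N^{-1}\log^5(2mN)\min(m,N)^{1/2})$. Since $1<p\leq2$, for every $\epsilon>0$ we get
$$\|\beta_m\|_{\ell^p}\lesssim_\epsilon m^{1/p-1/2+\epsilon}.$$

For $\sigma\in Q$, let $u_\sigma$ be the decreasing rearrangement of $c\mapsto\rho W(\rho c,\sigma)$. Then $u_\sigma(m)\leq\beta_m(Q)/m$. By \eqref{mean}, $\|u_\sigma\|_\infty\lesssim\max_{Q'}\beta_2(Q')$, where $Q'$ ranges over the cells meeting $[\sigma-\rho/2,\sigma+\rho/2]$ for some $\sigma\in Q$. Their generations differ from that of $Q$ by at most one. So there are boundedly many $Q'$ for each $Q$, and conversely. Now
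$$\rho^{1/q'}\|W(\cdot,\sigma)\|_q=\|u_\sigma\|_q\leq\|u_\sigma\|_\infty+\sum_{m=1,2,4,\dots}m^{1/q-1}\beta_m(Q).$$
By \eqref{width} and Minkowski's inequality, the $p$th root of the left side of \eqref{keyeq} is at most a constant times
$$\Big(\int_\R\|u_\sigma\|_q^p\,\frac{d\sigma}\rho\Big)^{1/p}\lesssim\sum_{m=1,2,4,\dots}m^{1/p+1/q-3/2+\epsilon}.$$
This is finite for small $\epsilon$.
\end{proof}

At the endpoint we use the fact that Proposition \ref{paley} itself has no logarithmic loss.

\begin{proof}[Proof of Proposition \ref{key}(c)]
Constants may now depend on $A$. By \eqref{width} we must bound $\int\rho^{-2/3}\|W(\cdot,\sigma)\|_{4/3}^{4/3}\,d\sigma$. This expression is invariant under replacing $f$ by $\lambda f(\lambda x,t)$ and $h$ by $h(\lambda\,\cdot)$, with the range of slopes rescaled. So we may assume that the range is $[-L,L]$ and that $1/A\leq h''\leq A$ on $[-2L,2L]$.

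By \eqref{mean}, $W\lesssim1/\rho$, so the integrand is $O(1/\rho)$. Also $\rho\geq\min(L,A^{-1/2})$ on $[-L,L]$. This settles the case $L\leq10\sqrt A$. Otherwise $A^{-1/2}\leq\rho\leq A^{1/2}$ on $[-\frac32L,\frac32L]$, and we must bound the finite number
$$X=\int_{-L}^L\|W(\cdot,\sigma)\|_{4/3}^{4/3}\,d\sigma.$$
By \eqref{mean}, the same integral for $W^*$ is $O(X+1)$. Hence we can fix $D=D(A)$ so large that $X\lesssim1+\int_{-L}^L\|V(\cdot,\sigma)\|_{4/3}^{4/3}\,d\sigma$. Since $B(\sigma',\sigma)\geq|\sigma'-\sigma|^2/(2A)$, every arithmetic progression $\{\sigma_k\}\subset[-L,L]$ with a sufficiently large step $\Delta(A)\geq1$ is $D$-separated. Averaging over translates of the progression, it suffices to prove that
\begin{equation}\label{goal}
\int_{\mathcal Z}V^{4/3}\lesssim1,\qquad\mathcal Z=\R\times\{\sigma_k\},
\end{equation}
where $\mathcal Z$ carries the product of Lebesgue and counting measure.

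For $S\subset\mathcal Z$ define
$$\mathcal PS(c,\sigma_k)=\sum_{l\neq k}\big(P_{|\sigma_l-\sigma_k|}*\one_S(\cdot,\sigma_l)\big)(c).$$
For any $R>0$, the terms with $|\sigma_l-\sigma_k|>R$ sum to at most $|S|/R$. The sum of the other terms is at most $2R$, and its integral over $\mathcal Z$ is at most $2R|S|$. In particular, $\mathcal PS\leq3|S|^{1/2}$.

Let $S_i=\{2^{-i}<V\leq2^{1-i}\}\subset\mathcal Z$. Since $V\lesssim1$, the sets with $|S_i|<1$ contribute $O(1)$ to \eqref{goal}. For the others put $R_i=|S_i|^{1/2}\geq1$ and $\alpha_i=2^{-i}R_i^{3/2}$. We claim that if $J\geq1$ indices satisfy $\alpha\leq\alpha_i<2\alpha$, then
\begin{equation}\label{claim}
J\alpha\lesssim\log^2(2J).
\end{equation}
This gives $\alpha\lesssim1$ and $J\lesssim\alpha^{-7/6}$. Summing over dyadic $\alpha$ yields $\sum_i\alpha_i^{4/3}\lesssim1$, which is \eqref{goal}.

To prove \eqref{claim}, note that $R_i\approx(2^i\alpha)^{2/3}$. So we can retain $\gtrsim J/\log(2J)$ of the indices in such a way that consecutive $R_i$ increase by a factor of at least $3J^2$. Taking $R=JR_i$ above and using Chebyshev's inequality,
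$$|\{\mathcal PS_i>2R_i/J\}|\leq2J^2R_i^2.$$
Remove from $S_j$ all these sets with $i<j$. The remainder $S_j'$ has $|S_j'|\geq|S_j|/2$.

Cut $S_i'$ into blocks by a grid of $\sigma$-intervals of length $JR_i$. Call a block \emph{light} if its measure is at most $R_i^2/J^2$. At most $J^3$ blocks are not light, and we apply Lemma \ref{tree} to the closed concentric triples of their grid intervals. This divides $\bigcup_iS_i'$ into $O(\log(2J))$ classes. One class consists of all light blocks. Each layer gives a left class, consisting of the points of its blocks whose slope is at most the common point of their group, and a right class, consisting of the rest.

Let $Y$ be the light class or a left class; right classes are symmetric. Put $a=\sum_iR_i^{-1}\one_{Y\cap S_i}$. We estimate the sum in \eqref{pot} at a point $(c,\sigma_k)\in Y\cap S_j$. The index $i=j$ contributes at most $3$, and each $i<j$ at most $2/J$. For $i>j$, the slopes at distance greater than $JR_i$ from $\sigma_k$ contribute at most $1/J$. For the nearer slopes there are two cases.
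\begin{itemize}
\item In the light class they involve at most three light blocks, and so contribute at most $9/J$.
\item In a left class they involve only blocks whose tripled interval contains $\sigma_k$. These are in the same group as the block of $(c,\sigma_k)$. Hence the relevant $\sigma_l>\sigma_k$ satisfy $\sigma_l-\sigma_k\leq3JR_j$, and contribute at most $3JR_j/R_i\leq1/J$.
\end{itemize}
Thus Proposition \ref{paley} applies to $a/13$, and gives $\sum_i2^{-i}R_i^{-1/2}|Y\cap S_i|\lesssim1$. Summing over the classes, $\sum_i\alpha_i\lesssim\log(2J)$ over the retained indices. This proves \eqref{claim}.
\end{proof}

\section{Hankel Operators and Weak Factorization}\label{sec6}
It remains to convert Theorem \ref{bergman} into a statement about Schatten classes.

\begin{proof}[Proof of Theorem \ref{nehari}]
The Schatten classes increase with $r$, so we may assume $r>2$. Then $q=r'$ is in the range of Theorem \ref{bergman}. By the Hahn-Banach theorem, it is enough to show that
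\begin{equation}\label{dual}
|\langle\widehat\phi,\hat f\rangle|\lesssim\|\Ha_\phi\|_{S^r}\|f\|_1,\quad\hat f\in C_c^\infty(2\Omega),
\end{equation}
where the left side is the distributional pairing. If $\Omega$ is unbounded, we intersect it with a large ball; this compresses $\Ha_\phi$ and does not increase its Schatten norm. So let $G=2\Omega$ be bounded, and let $\delta_y$, $C_y$ and $f_y$ refer to $G$.

We use the usual covering by Macbeath regions (compare \cite[Section 2]{BP}). Put $K_\zeta=(G-\zeta)\cap(\zeta-G)$. By convexity, $\frac12K_\zeta\subset K_{\zeta'}\subset\frac32K_\zeta$ for $\zeta'\in\zeta+\frac12K_\zeta$. Take a maximal disjoint family $\zeta_j+\epsilon K_{\zeta_j}$, with $\epsilon=\epsilon(n)$ small. By John's theorem there are linear maps $L_j$ with $L_j\mathbb B\subset\frac12K_{\zeta_j}\subset\sqrt nL_j\mathbb B$, where $\mathbb B$ is the open unit ball. The sets $\zeta_j+\frac14L_j\mathbb B$ cover $G$ by maximality. The ellipsoids $\zeta_j+L_j\mathbb B$ are comparable when they meet, so by volume they are locally finite and have bounded overlap. Hence there is a partition of unity $\chi_j$ on $G$ such that the functions $\chi_j(\zeta_j+L_j\,\cdot)$ are supported in $\frac12\mathbb B$ and have uniformly bounded derivatives of each order. Put $v_j=|\det L_j|\approx\omega_G(\zeta_j)$.

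Fix $g\in C_c^\infty(\frac12\mathbb B)$ with $g*g>0$ on $\frac12\overline{\mathbb B}$. Expand in a Fourier series on $[-1,1]^n$,
$$\frac{(\chi_j\hat f)(\zeta_j+L_ju)}{(g*g)(u)}=\sum_{k\in\frac12\mathbb Z^n}c_{j,k}\,e(-k\cdot u),$$
where the quotient is taken to be zero outside $\frac12\mathbb B$. Define $g_{j,k}\in\PW(\Omega)$ by
$$\widehat{g_{j,k}}(\tfrac12\zeta_j+L_ju)=v_j^{-1/2}g(u)e(-k\cdot u).$$
Then $\hat f=\sum c_{j,k}\,\widehat{g_{j,k}}*\widehat{g_{j,k}}$, with convergence in $C_c^\infty(G)$. If $g_{j,k}^*$ is the function with the conjugate Fourier transform, it follows that
$$\langle\widehat\phi,\hat f\rangle=\sum_{j,k}c_{j,k}\langle\Ha_\phi g_{j,k},g_{j,k}^*\rangle_{L^2}.$$
By Parseval's identity and bounded overlap, $(g_{j,k})$ and $(g^*_{j,k})$ are Bessel sequences with bounds $O(1)$. Thus the inner products above have $\ell^r$ norm $O(\|\Ha_\phi\|_{S^r})$, and \eqref{dual} will follow from
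\begin{equation}\label{coeff}
\sum_j\|c_j\|_{\ell^q}^q\lesssim\|f\|_1^q,\qquad c_j=(c_{j,k})_k.
\end{equation}

Let $Y_j=\{y:\delta_y(\zeta_j)\leq\frac12\}$. By \eqref{polar}, $|Y_j|\gtrsim1/v_j$. Fix $y$, and consider only those $j$ with $y\in Y_j$. The affine function $\delta_y$ is nonnegative on $\zeta_j+L_j\mathbb B$, so by symmetry it is at most $1$ there. Consequently $\sum_jv_j\lesssim|C_y|$, and
$$c_{j,k}=\int\widehat{f_y}(\zeta_j+L_ju)\Phi_{j,y}(u)e(k\cdot u)\,du,$$
where the $\Phi_{j,y}$ lie in a fixed bounded subset of $C_c^\infty(\mathbb B)$. If $f_y$ is replaced in this formula by an arbitrary $F$, then the decay of $\widehat{\Phi_{j,y}}$ gives $\sup_j\|c_j\|_{\ell^1}\lesssim\|F\|_1$, and Parseval's identity gives $\sum_jv_j\|c_j\|_{\ell^2}^2\lesssim\|F\|_2^2$. By interpolation, $\sum_jv_j\|c_j\|_{\ell^q}^{q'}\lesssim\|F\|_q^{q'}$. Since $1-q/q'=2-q$, H\"older's inequality yields
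$$\sum_{j:\,y\in Y_j}v_j\|c_j\|_{\ell^q}^q\lesssim|C_y|^{2-q}\|f_y\|_q^q.$$
Integrating in $y$ and using Theorem \ref{bergman}, we obtain \eqref{coeff}.
\end{proof}

We close with the factorization. Following \cite[Section 5]{B}, consider finite sums $\sum f_jg_j$, where $(f_j)$ and $(g_j)$ are orthogonal families in $\PW(\Omega)$. Norm them by the infimum of $\|(\|f_j\|_2\|g_j\|_2)_j\|_{\ell^q}$ over all such representations, and let $\mathcal W_q(\Omega)$ be the completion. By \cite[Propositions 5.4 and 5.5]{B}, Nehari's theorem for $S^{q'}$ implies $\|f\|_{\mathcal W_q(\Omega)}\leq C\|f\|_1$ on $\PW^1(2\Omega)$, and the norm of $\mathcal W_q(\Omega)$ is the same infimum taken over convergent series. Theorem \ref{nehari} therefore gives the following improvement of the case $q=2$ proved in \cite{B}.

\begin{cor}\label{factor}
Let $q\leq2$. Assume that $q>2-\frac1{2n-1}$, or that $n=2$ and $q>\frac43$, or that $\Omega$ is an oval and $q=\frac43$. Then there is $C>0$ such that every $f\in\PW^1(2\Omega)$ has a representation $f=\sum_jf_jg_j$ in $\mathcal W_q(\Omega)$, with orthogonal sequences $(f_j)$ and $(g_j)$ in $\PW(\Omega)$ satisfying
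$$\sum_j(\|f_j\|_{L^2}\|g_j\|_{L^2})^q\leq C\|f\|_{L^1}^q.$$
\end{cor}

\end{document}
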